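\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}

\newcommand{\V}{\mathcal V}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Grph}{\mathsf{Grph}}
\newcommand{\Famf}{\mathsf{Fam}_{\mathsf{fin}}}
\newcommand{\CatTV}{\Cat(T,\V)}
\newcommand{\CatdTV}{\Cat_{\mathsf d}(T,\V)}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\col}{\triangleright}
\newcommand{\eps}{\varepsilon}
\newcommand{\down}{{\downarrow}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cuts, trees, and effective descent]{Generalized multicategories: cuts, trees, and effective descent}
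\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{effective descent morphism, generalized multicategory, cartesian monad, extensive category, virtual double category, enriched multicategory}


\begin{abstract}
We characterize the effective descent morphisms in the category $\mathsf{Cat}(T,\mathcal V)$ of internal $T$-categories, for every cartesian monad $T$ on a lextensive category $\mathcal V$. Each chain of composable arrows has an internal poset of \emph{cuts}. A functor $p$ is effective for descent if and only if its component on arrows is, and the posets of cuts of $2$-chains and $3$-chains are presented by the steps and triangles that lift along $p$. Over a Grothendieck topos, the latter condition says that every inequality of cuts has a liftable subdivision, unique up to homotopy.

When $T$ has finite arities, the criterion reduces, over any lextensive base, to conditions on trees with one, two and three vertices. It follows that the sufficient conditions of Le Creurer and of Prezado and Lucatelli Nunes are necessary for internal categories, virtual double categories and globular multicategories, but not for ordinary multicategories. We also characterize the effective descent functors between enriched multicategories.
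\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A morphism $p\colon E\to B$ is an \textit{effective descent morphism} when the objects over $B$ amount to objects over $E$ equipped with gluing data \cite{Gir64,JT94}. For categorical structures, the known descriptions of these morphisms ask that chains of composable arrows lift along $p$. A functor between small categories is effective for descent exactly when it is surjective on composable triples \cite{Cre99,JST04}. The theorem of Reiterman and Tholen on topological spaces has a similar form, with chains of convergent ultrafilters \cite{RT94,CH04}.

\textit{Internal categories} were treated by Le Creurer \cite{Cre99}. Write $p_n$ for the component of an internal functor $p$ on $n$-chains. He proved that $p$ is effective for descent whenever
\begin{equation}\tag{LC}\label{eq:LC}
\begin{gathered}
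p_1\text{ is an effective descent morphism},\qquad p_2\text{ is a descent morphism},\\
p_3\text{ is an almost descent morphism}.
\end{gathered}
\end{equation}
He obtained the converse for lextensive base categories with (regular epi, mono)-factorizations; see the account in \cite[Section 1.1]{PreTh}.

\textit{Generalized multicategories}, or $T$-categories, allow the source of an arrow to be a configuration of objects whose shape is governed by a cartesian monad $T$ \cite{Bur71,Her00,Lei04}. They include ordinary multicategories, virtual double categories and globular operads. Prezado and Lucatelli Nunes showed that \eqref{eq:LC} is still sufficient in the category $\CatTV$ of $T$-categories \cite[Theorem 5.3]{PL23}. They then embedded enriched generalized multicategories into internal ones, over a lextensive base, in order to carry this criterion to the enriched setting \cite[Theorem 10.5]{PL23b}. This followed the treatment of enriched categories in \cite{Luc18,Pre24}. All these criteria are sufficient conditions, and the shortage of necessary ones is the motivation of \cite{LP24}. To our knowledge, no characterization was available even for ordinary multicategories.

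We solve the characterization problem for every cartesian monad on a lextensive category. What \eqref{eq:LC} does not take into account is that a composite can often be computed in stages: to form $f(g_1,g_2)$, one may substitute $g_1$ first and $g_2$ afterwards. For a general monad, the possible stages are encoded by the morphism $T(1+1)\to T1$, which is an internal Boolean algebra. It equips each chain with a poset of \textit{cuts}. Our results are the following.
\begin{itemize}[label=--]
\item A functor $p$ is effective for descent if and only if $p_1$ is, and the posets of cuts of $2$-chains and $3$-chains are presented by their liftable steps and triangles (Theorem~\ref{thm:main}).
\item Over a Grothendieck topos, and for arbitrary $T$, this holds if and only if $p_1$ is an epimorphism and every inequality of cuts has a liftable subdivision, unique up to homotopy (Theorem~\ref{thm:topos}).
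\item Over any lextensive base, if $T$ has finite arities, it holds if and only if $p$ is an effective descent, a descent and an almost descent morphism on \textit{trees with one, two and three vertices}, respectively (Theorem~\ref{thm:trees}). A variant covers all finitary familial monads on presheaf categories (Theorem~\ref{thm:presheaf}).
\end{itemize}
In particular, \eqref{eq:LC} is necessary whenever $T$ preserves binary coproducts, with no hypothesis on factorizations (Corollary~\ref{cor:connected}). On the other hand, an effective descent functor of ordinary multicategories need not even be surjective on $2$-chains (Proposition~\ref{prop:counter}).

Several ingredients have earlier sources. Descending a graph first and its composition afterwards is the method of \cite{Cre99,PL23}. The use of generators and relations in Theorem~\ref{thm:topos} is close to Sobral's work on descent for discrete fibrations \cite{Sob04}. Collages of modules are standard \cite{Str81}. Our cuts abstract the admissible cuts of rooted trees \cite{CK98}, and the three-vertex conditions reflect the classical presentation of multicategories by single substitutions \cite{Lam69,Mar08}.

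\subsection*{Outline of the paper:}
Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:cuts} introduces collages and cuts, and computes the free $T$-category on a chain. In Section~\ref{sect:partial} we identify descent data with partially defined compositions, and we derive the necessary conditions. Their sufficiency is proved in Section~\ref{sect:main}. Section~\ref{sect:trees} contains the reduction to trees, and Section~\ref{sect:examples} works out the examples. Enriched multicategories are the subject of Section~\ref{sect:enriched}, and Section~\ref{sect:epilogue} records what remains open.

\section{Internal $T$-categories}\label{sect:prelim}

Throughout, $\V$ is a lextensive category \cite{CLW93}: it has finite limits, and small coproducts which are disjoint and stable under pullback. We fix a cartesian monad $T=(T,m,e)$ on $\V$; thus $T$ preserves pullbacks, and the naturality squares of $m$ and $e$ are pullbacks. A set is identified with the corresponding copower of the terminal object $1$, and $2=\{0,1\}$.

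By an \textit{element} $x\in X$ we mean a morphism $U\to X$, and we call $U$ its \textit{stage}. All operations on elements are required to be natural in the stage.

\subsection{Rows and chains:}
A \textit{graph} $X$ is a span $TX_0\xleftarrow{s}X_1\xrightarrow{c}X_0$. The elements of $X_1$ are \textit{arrows}, or $1$-chains, and those of $TX_1$ are \textit{rows}. A row $g$ has target $Tc(g)$ and source $\bar s(g)=m(Ts(g))$. The objects of $2$-chains and $3$-chains are
\[
X_2=\{(f,g)\in X_1\times TX_1: s(f)=Tc(g)\},\qquad
X_3=\{(f,g,h)\in X_2\times TX_1:\bar s(g)=Tc(h)\}.
\]
Since $T$ preserves pullbacks and $m$ is cartesian, $(T\pi_1,\,m\circ T\pi_2)$ is an isomorphism
\begin{equation}\label{eq:rows}
TX_2\cong\{(g,h)\in TX_1\times TX_1:\bar s(g)=Tc(h)\}.
\end{equation}
Likewise, $TX_3$ is the object of composable triples of rows. Hence $X_{n+1}\cong X_1\times_{TX_0}TX_n$ for $n=0,1,2$, and we write $t\colon X_{n+1}\to TX_n$ for the projection.

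A \textit{reflexive graph} has a morphism $i\colon X_0\to X_1$ with $ci=\mathsf{id}$ and $si=e$. Rows in the image of $Ti$ are \textit{identity rows}, and are all denoted by $\mathsf{id}$. A \textit{unital composition} is a morphism $X_2\to X_1$, written $f\cdot g$, such that
\begin{equation}\label{eq:unital}
c(f\cdot g)=c(f),\qquad s(f\cdot g)=\bar s(g),\qquad f\cdot\mathsf{id}=f=ic(f)\cdot e(f).
\end{equation}
Applying $T$ and \eqref{eq:rows} gives a unital composition $g\cdot h$ of rows, for which $e(f)\cdot g=e(f\cdot g)$. We have a \textit{$T$-category} if, for all $3$-chains,
\begin{equation}\label{eq:assoc}
(f\cdot g)\cdot h=f\cdot(g\cdot h).
\end{equation}
\textit{Functors} are the morphisms of reflexive graphs that preserve composition. Pullbacks of graphs and of $T$-categories are computed on objects and on arrows, and each $X\mapsto X_n$ preserves them.

\subsection{Descent morphisms:}
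Let $p\colon E\to B$ be a morphism in a category $\mathcal C$ with finite limits, and let $\mathcal K^p\colon\mathcal C/B\to\Desc(p)$ be the comparison functor to its category of descent data. One calls $p$ an \textit{almost descent}, a \textit{descent} or an \textit{effective descent} morphism if $\mathcal K^p$ is faithful, fully faithful or an equivalence, respectively. We use the following standard facts \cite{Gir64,JT94,JT97,JST04}.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} A descent datum is equivalently a \textit{cartesian family}: an object over $W$ for each $W\to B$ that factors through $p$, together with a pullback square over each morphism between such $W\to B$, given functorially.
\item\label{D2} The almost descent morphisms are the pullback-stable epimorphisms, and the descent morphisms are the pullback-stable regular epimorphisms.
\item\label{D3} Each of the three classes contains the split epimorphisms, is stable under pullback and composition, and contains $p$ whenever it contains some $p\circ q$.
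\end{enumerate}
A family $(U_j\to U)$ in $\V$ is a \textit{cover} if $\sum_jU_j\to U$ is a descent morphism. By extensivity and \ref{D3}, a morphism into $U$ is an (almost) descent morphism as soon as its pullbacks to the members of a cover are.

\section{Modules and cuts}\label{sect:cuts}

\subsection{Collages:}
A \textit{module} over a $T$-category $Y$ is a span $TY_0\xleftarrow{s}M\xrightarrow{c}O$ with an action $x\cdot g\in M$, defined for $x\in M$ and rows $g$ of $Y$ with $s(x)=Tc(g)$, such that
\[
c(x\cdot g)=c(x),\qquad s(x\cdot g)=\bar s(g),\qquad x\cdot\mathsf{id}=x,\qquad (x\cdot g)\cdot h=x\cdot(g\cdot h).
\]
Its \textit{category of elements} $\el(M)$ is the ordinary internal category with object of objects $M$ and with arrows $(x,g)\colon x\to x\cdot g$. We call these arrows \textit{steps}, and we call composable pairs of steps \textit{triangles}.

The \textit{collage} $Y\col M$ is the reflexive graph with objects $Y_0+O$ and arrows $Y_1+M+O$, the last summand consisting of identities. A row with target in $TY_0$ lies in $TY_1$, because $T$ preserves pullbacks. A row with target $e(o)$ is $e(x)$ for a unique arrow $x$, because $e$ is cartesian. Therefore
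\begin{equation}\label{eq:collage}
(Y\col M)_2\;\cong\;Y_2+(M\times_{TY_0}TY_1)+(M+O).
\end{equation}
The composition of $Y$, the action and the left unit law define a composition on these three summands, and make $Y\col M$ a $T$-category. The objects, steps and triangles of $\el(M)$ are the $1$-, $2$- and $3$-chains of $Y\col M$ whose first arrow lies in $M$.

The \textit{free module} on a span $TY_0\xleftarrow{t}G\xrightarrow{c}O$ is
\[
GY=\{(x,g)\in G\times TY_1:t(x)=Tc(g)\},\qquad (x,g)\cdot h=(x,g\cdot h),
\]
where $(x,g)$ has source $\bar s(g)$ and target $c(x)$. Its \textit{generators} are the elements $\gamma(x)=(x,\mathsf{id})$. The category $\el(GY)$ is internal to $\V/G$, and $\gamma(x)$ is initial in its fibre. A functor $Y\col GY\to Z$ amounts to a functor $\phi\colon Y\to Z$ together with morphisms
\begin{equation}\label{eq:generators}
\psi\colon O\to Z_0,\qquad \theta\colon G\to Z_1,\qquad\text{such that}\quad s\theta=T\phi_0\circ t,\quad c\theta=\psi c.
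\end{equation}
The functor sends $(x,g)$ to $\theta(x)\cdot T\phi_1(g)$.

\subsection{Cuts of a row:}\label{subsect:cuts}
For $r\colon U\to TA$, the functor $\V/A\to\V/U$ given by $Z\mapsto r^*(TZ)$ preserves finite limits. Hence
\[
\Omega(r)=r^*T(2\times A)
\]
is a Boolean algebra in $\V/U$. Its sections are the \textit{cuts} of $r$. It is the pullback of $T2\to T1$ along the \textit{shape} $U\to TA\to T1$ of $r$, so we identify the cuts of elements with the same shape. For the free monoid monad on $\Set$, a cut of a list is a subset of its positions.

Let $g$ be a row of a graph $X$. Consider the morphism $2\times X_1\to T(2\times X_0)$ which sends $(j,x)$ to $s(x)$ with the constant cut $j$. Applying $T$ and then $m$ gives
\[
g^*\colon\Omega(g)\to\Omega(\bar s(g)).
\]
This is a Boolean homomorphism, since the same construction with a finite set in place of $2$ is natural in that set. If $(g,h)$ is composable, the codomain of $g^*$ is $\Omega(h)$.

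If $X$ is reflexive, define $\delta\colon2\times X_1\to X_2$ by
\[
\delta(1,x)=(x,\mathsf{id}),\qquad\delta(0,x)=(ic(x),e(x)).
\]
For a cut $u$ of $g$, the element $T\delta(u)$ is a composable pair of rows $(g_u,g^u)$, obtained by \textit{cutting $g$ at $u$}. Cutting commutes with morphisms of reflexive graphs, and $g_u\cdot g^u=g$ for any unital composition. We say $g$ is \textit{supported on} $u$ if $g_u=g$. Informally, the entries of $g$ outside $u$ are then identities. Every row is supported on $1$, and the rows supported on $0$ are the identity rows.

The functor $T$ preserves equalizers. So an implication between equations which holds for the elements of an object $A$ also holds for those of $TA$, once $T$ is applied to every morphism involved. We then say that it has been checked \textit{entrywise}. We use two choices of $A$.
\begin{itemize}[label=--]
\item If $A$ is the object of arrows $x$ with finitely many labels in $2$, then $TA$ is the object of rows $g$ with as many cuts.
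\item If $A$ is the object of $2$-chains $(x,k)$ with finitely many labels in $2$ and finitely many cuts of $k$, then $TA$ is the object of composable rows $(g,h)$ with the corresponding numbers of cuts of $g$ and of $h$.
\end{itemize}
The second identification is made by $m$, as in \eqref{eq:rows}, and holds because $m$ is cartesian. By naturality and associativity of $m$, it turns the image under $T$ of each operation on $k$ (source, Boolean operations, cutting, composition of rows) into the same operation on $h$. A label $u\in2$, regarded as a constant cut of $k$, turns into $g^*u$.

\subsection{Free $T$-categories on chains:}
For a graph $X$, let $F_0X$ be the $T$-category on $X_0$ with only identity arrows. For $n=0,1,2$, let $F_{n+1}X$ be the collage of the free $F_nX$-module on the span
\[
T(F_nX)_0\supseteq TX_n\xleftarrow{\ t\ }X_{n+1}\xrightarrow{\ \mathsf{id}\ }X_{n+1},
\]
and let $P_{n+1}X$ be the category of elements of this module. Thus $F_nX$ has objects $X_0+\dots+X_n$, and it is generated by one arrow $\gamma(\sigma)$ from $t(\sigma)$ to $\sigma$ for each chain $\sigma$ of length $1,\dots,n$. The construction is functorial in $X$. When $X$ is a $T$-category, \eqref{eq:generators} provides a unique functor
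\[
\eps\colon F_nX\to X
\]
which is the identity on $X_0$ and sends $\gamma(\sigma)$ to the first arrow of $\sigma$.

For $\sigma\colon U\to X_n$, we write $P(\sigma)$ for the pullback of $P_nX\to X_n$ along $\sigma$, and call it the \textit{poset of cuts} of $\sigma$.

\begin{lemma}\label{lem:posets}
The category $P_1X$ has only identity steps. The categories $P_2X$ and $P_3X$ are internal posets, with
\[
P(f,g)=\Omega(g),\qquad P(f,g,h)=\{(u,v)\in\Omega(g)\times\Omega(h):v\le g^*u\},
\]
the latter with the product order. In particular, $P_nZ\cong Z_n\times_{X_n}P_nX$ for every morphism of graphs $Z\to X$.
\end{lemma}

\begin{proof}
The first claim holds because $F_0X$ has only identity rows. For $n=1,2$, let $Q$ be obtained from $P_nX$ by adjoining a new initial object $\bot$ to each fibre over $X_n$. By \eqref{eq:collage}, the objects, steps and triangles of $Q$ are the $1$-, $2$- and $3$-chains of $F_nX$ whose first arrow has target in $X_n$; here $\bot$ corresponds to the identity arrow. Applying $T$ and \eqref{eq:rows}, we get
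\begin{equation}\label{eq:recursion}
P_{n+1}X\cong X_{n+1}\times_{TX_n}TQ.
\end{equation}
For $n=1$ we have $Q=\{0<1\}\times X_1$, which gives $\Omega(g)$ with its order. For $n=2$, identify $\bot$ with $(0,0)$. Then $Q$ is the full subposet of $\{0<1\}\times P_2X$ on the pairs $(u,v)$ such that $v$ is below the constant cut $u$. The formula for $P(f,g,h)$ follows from the second identification in Subsection~\ref{subsect:cuts}. Finally, morphisms of graphs induce isomorphisms on cuts which commute with the homomorphisms $g^*$.
\end{proof}

\section{Descent data as partial composition}\label{sect:partial}

From now on we fix a functor $p\colon E\to B$ of $T$-categories. A chain $\sigma\colon U\to B_n$ is \textit{liftable} if it factors through $p_n$. A chain of a graph over $B$ is liftable if its image in $B$ is. We write $\sigma^*p$ for the pullback of $p_n$ along $\sigma$.

\begin{lemma}\label{lem:arrows}
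If $p$ is an effective descent morphism, then so is $p_1$.
\end{lemma}

\begin{proof}
Regard $TB_0\leftarrow B_1\to B_0$ as a module over $F_0B$, and let $A=F_0B\col B_1$, with its evident functor to $B$. The pullback $p'$ of $p$ along $A\to B$ is effective for descent. For $W\to A$, let $W^\flat$ be the part of $W_1$ over the summand $B_1$ of $A_1$. The functor
\[
(-)^\flat\colon\CatTV/A\to\V/B_1
\]
preserves finite limits and sends $p'$ to $p_1$. It therefore induces a functor $\Desc(p')\to\Desc(p_1)$ compatible with the comparison functors. It also has the section $Z\mapsto F_0B\col Z$, which we now extend to descent data, using \ref{D1}.

Let $(Z_f)$ be a cartesian family indexed by the liftable arrows $f$ of $B$, and let $W\to A$ factor through $p'$. Then $W^\flat\to B_1$ is liftable. Let $\widetilde W$ be the graph obtained from $W$ by replacing $W^\flat$ with the corresponding member of the family. Its new arrows are the pairs $(x,z)$, where $x\in W^\flat$ has image $f\in B_1$ and $z$ is a section of $Z_f$.

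By \eqref{eq:collage} for $A$, and since $e$ is cartesian, the $2$-chains of $W$ with composite in $W^\flat$ form two summands. They have the form $(x,g)$ or $(y,e(x))$, where $x\in W^\flat$ and where $g$ and $y$ lie over identities of $A$. In both cases the composite has the same image in $B_1$ as $x$. So we may put
\[
(x,z)\cdot g=(x\cdot g,z),\qquad y\cdot e(x,z)=(y\cdot e(x),z).
\]
Since $z$ is carried along unchanged, $\widetilde W$ is a $T$-category over $W$. These $T$-categories form a cartesian family, depending functorially on $(Z_f)$, and $(-)^\flat$ takes this family back to $(Z_f)$. If $(Z_f)$ consists of the pullbacks of some $Z\to B_1$, then $\widetilde W$ is the pullback of $F_0B\col Z\to A$.

Thus $\mathcal K^{p_1}$ is a retract of the equivalence $\mathcal K^{p'}$, up to canonical isomorphisms. Hence it is faithful, full and essentially surjective.
\end{proof}

\subsection{Partial $T$-categories:}
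A \textit{partial $T$-category} is a reflexive graph $X$ over $B$, with a composite $f\cdot g\in X_1$ for each liftable $2$-chain $(f,g)$. This composite must lie over the composite in $B$, and \eqref{eq:unital} and \eqref{eq:assoc} must hold on all liftable chains.

The row $g\cdot h$ in \eqref{eq:assoc} is defined as follows. The partial composition amounts to a morphism $\kappa\colon X_2\times_{B_2}E_2\to X_1$ which coequalizes the kernel pair of the projection to $X_2$. If $(f,g,h)$ is liftable, then $(g,h)\in TX_2$ lifts to $T(X_2\times_{B_2}E_2)$, and $g\cdot h$ is the image of such a lift under $T\kappa$. It does not depend on the lift, because $T$ preserves kernel pairs.

A \textit{partial functor} is a morphism of reflexive graphs over $B$ which preserves the composites of liftable $2$-chains. We obtain a category $\Par(p)$ and a faithful restriction functor
\[
R\colon\CatTV/B\to\Par(p).
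\]

\begin{proposition}\label{prop:partial}
Suppose that $p_1$ is an effective descent morphism. Then $p$ is an effective descent morphism if and only if $R$ is full and surjective on objects.
\end{proposition}

\begin{proof}
Since $p_0c=cp_1$ and $c$ is a split epimorphism, $p_0$ is effective for descent by \ref{D3}; compare \cite[Lemma A.3]{PL23}.

If $X$ is a partial $T$-category and $W\to B$ factors through $p$, all chains of $X\times_BW$ are liftable, so $X\times_BW$ is a $T$-category. This defines $\Phi\colon\Par(p)\to\Desc(p)$ with $\Phi R\cong\mathcal K^p$. We show that $\Phi$ is an equivalence.

Consider a descent datum, given by $Y\to E$ and an action $Y'=Y\times_BE\to Y$. For $n=0,1$, its component on $Y_n$ is a descent datum for $p_n$. Hence $Y_n\cong X_n\times_{B_n}E_n$ for some $X_n$ over $B_n$. The projection $q_n\colon Y_n\to X_n$ is a regular epimorphism, whose kernel pair $Y'_n\rightrightarrows Y_n$ consists of the projection and the action. Both of these are functors, so $s$, $c$ and $i$ descend. This makes $X$ a reflexive graph over $B$, with $Y\cong X\times_BE$ and $Y'\cong Y\times_XY$ as reflexive graphs.

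It follows that $Y_2\cong X_2\times_{B_2}E_2$, and that $Y'_2\rightrightarrows Y_2$ is the kernel pair of $q_2$. The composition of $Y$ followed by $q_1$ coequalizes this pair, so it is a partial composition on $X$. Each axiom on a liftable chain of $X$ is verified by lifting the chain to $Y$. Thus the given datum is isomorphic to $\Phi X$. In the same way, a morphism of descent data descends uniquely to a morphism of reflexive graphs, and this preserves liftable composites.

So $p$ is effective for descent if and only if $R$ is an equivalence. By transport of structure, $R$ is essentially surjective if and only if it is surjective on objects.
\end{proof}

\subsection{Partial diagrams:}
Let $Y\col M\to B$ be a functor and let $P=\el(M)$. The steps and triangles of $P$ are chains over $B$, so it makes sense to ask whether they are liftable.

A \textit{diagram} on $P$ is an object $N\to M$ with a unital and associative action of the steps of $P$. In a \textit{partial diagram}, only the liftable steps act; liftable identity steps act trivially, and associativity is required for liftable triangles. Morphisms are the morphisms over $M$ that commute with the given actions.

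We say that $P$ is \textit{presented by $p$} if restriction is an isomorphism from the category of diagrams to that of partial diagrams. That is, every partial diagram extends to a diagram, and every morphism between diagrams that commutes with the liftable steps commutes with all steps.

\begin{remark}\label{rem:base}
Let $P$ be internal to $\V/G$ and presented by $p$, and let $G'\to G$ be any morphism. Then $P'=G'\times_GP$ defines a diagram on $P$, and the (partial) diagrams on $P'$ are the (partial) diagrams on $P$ over it. Hence $P'$ is presented by $p$ as well. By Lemma~\ref{lem:posets}, if $P_nB$ is presented by $p$, then so are $P(\sigma)$ for all $\sigma\in B_n$ and $P_nX$ for all graphs $X$ over $B$. Here $F_nX$ lies over $B$ through $F_nX\to F_nB\xrightarrow{\eps}B$. The categories $P_1X$ are always presented by $p$.
\end{remark}

\begin{lemma}\label{lem:necessary}
If $p$ is an effective descent morphism, then $\el(M)$ is presented by $p$ for every collage $Y\col M$ over $B$.
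\end{lemma}

\begin{proof}
By Lemma~\ref{lem:arrows} and Proposition~\ref{prop:partial}, $R$ is full and surjective on objects. Let $N$ be a partial diagram. The formula \eqref{eq:collage} only involves graphs, so it makes $Y\col N$ a partial $T$-category, with partial functors
\[
Y\to Y\col N\to Y\col M.
\]
Extend $Y\col N$ to a $T$-category over $B$. Both morphisms are then functors, since $R$ is full. The second shows that a composite $x\cdot g$ with $x\in N$ lies in $N$, over the corresponding composite in $M$. The first shows that rows of $Y$ compose as they do in $Y$. Hence composition makes $N$ a diagram, extending the partial one.

A morphism $N\to N'$ between diagrams that commutes with the liftable steps induces a partial functor $Y\col N\to Y\col N'$. This is a functor, so the morphism commutes with all steps.
\end{proof}

\section{The characterization}\label{sect:main}

For the converse, we first show that the universal property of a free collage persists among partial $T$-categories.

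\begin{lemma}\label{lem:extension}
Let $Y\col GY\to B$ be a functor such that $\el(GY)$ is presented by $p$. Let $X$ be a partial $T$-category and $\phi\colon Y\to X$ a partial functor. Let $\psi\colon O\to X_0$ and $\theta\colon G\to X_1$ be morphisms over $B$ satisfying \eqref{eq:generators}. Then exactly one partial functor $Y\col GY\to X$ restricts to $\phi$, $\psi$ and $\theta$.
\end{lemma}

\begin{proof}
Let $N$ be the object of pairs $(x,f)\in GY\times X_1$ such that $x$ and $f$ have the same image in $B_1$, and
\[
s(f)=T\phi_0(s(x)),\qquad c(f)=\psi(c(x)).
\]
For a liftable step $(x,g)$, the $2$-chain $(f,T\phi_1(g))$ has the same image in $B_2$, and we put
\[
(x,f)\cdot g=(x\cdot g,\;f\cdot T\phi_1(g)).
\]
If $(x,g,h)$ is liftable, then $T\phi_1(g\cdot h)=T\phi_1(g)\cdot T\phi_1(h)$, since $\phi$ is a partial functor. The axioms of $X$ therefore make $N$ a partial diagram.

The partial functors that extend $\phi$ and $\psi$ are precisely the sections of $N\to GY$ which commute with the liftable steps. By hypothesis, $N$ extends to a diagram, and these are the sections which commute with all steps. Since each generator is initial in its fibre over $G$, there is exactly one such section with value $(\gamma(y),\theta(y))$ at $\gamma(y)$ for all $y\in G$.
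\end{proof}

\begin{proposition}\label{prop:star}
Suppose that $P_2B$ is presented by $p$. Then $R$ is full. Moreover, the composition of every partial $T$-category $X$ extends to a unital composition $\star$, preserved by $X\to B$, which satisfies the \emph{cut law}
\begin{equation}\label{eq:cutlaw}
(f\star g_u)\star g^u=f\star g\qquad\text{for all cuts $u$ of $g$.}
\end{equation}
If $P_3B$ is also presented by $p$, then $\star$ is associative.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:base} and two applications of Lemma~\ref{lem:extension}, there is a unique partial functor $\eps_X\colon F_2X\to X$ which is the identity on $X_0$ and sends $\gamma(\sigma)$ to the first arrow of $\sigma$. Each $2$-chain $\sigma=(f,g)$ of $X$ is the image under $\eps_X$ of the $2$-chain $(\gamma(\sigma),T\gamma(g))$ of the $T$-category $F_2X$. Define
\[
f\star g=\eps_X\big(\gamma(\sigma)\cdot T\gamma(g)\big).
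\]
If $\sigma$ is liftable, this equals $f\cdot g$. If $X$ is a $T$-category, then $\eps_X=\eps$ by uniqueness, so $\star$ is its composition.

Let $Z$ be a $T$-category over $B$, and let $\phi\colon Z\to X$ be a partial functor. The partial functors $\phi\circ\eps$ and $\eps_X\circ F_2\phi$ from $F_2Z$ to $X$ agree on $Z_0$ and on the generators. By Lemma~\ref{lem:extension} they are equal, so
\begin{equation}\label{eq:preserve}
\phi_1(f\cdot g)=\phi_1(f)\star T\phi_1(g)\qquad\text{for all }(f,g)\in Z_2.
\end{equation}
When $X$ is a $T$-category, this says that $R$ is full.

Now apply \eqref{eq:preserve} to $\phi=\eps_X$. Every arrow and every $2$-chain of $X$ comes from $F_2X$, and $\eps_X$ is a morphism of reflexive graphs over $B$, so it commutes with cutting. Hence \eqref{eq:unital}, \eqref{eq:cutlaw} and the compatibility with $B$ pass from $F_2X$ to $X$.

If $P_3B$ is presented by $p$, Lemma~\ref{lem:extension} extends $\eps_X$ to $F_3X$, and \eqref{eq:preserve} applies to this extension. A $3$-chain $\sigma=(f,g,h)$ of $X$ is the image of the $3$-chain $(\gamma(\sigma),T\gamma(t(\sigma)),T\gamma(h))$ of $F_3X$. So associativity passes from $F_3X$ to $X$.
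\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a cartesian monad on a lextensive category $\V$. The following are equivalent for a functor $p\colon E\to B$ of $T$-categories:
\begin{enumerate}[label=(\alph*)]
\item $p$ is an effective descent morphism in $\CatTV$;
\item $p_1$ is an effective descent morphism in $\V$, and $\el(M)$ is presented by $p$ for every collage $Y\col M$ over $B$;
\item $p_1$ is an effective descent morphism in $\V$, and the posets of cuts $P_2B$ and $P_3B$ are presented by $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:arrows} and~\ref{lem:necessary} give (a)$\Rightarrow$(b), and (c) is a special case of (b). Propositions~\ref{prop:star} and~\ref{prop:partial} give (c)$\Rightarrow$(a).
\end{proof}

\subsection{Toposes:}
Let $\V$ be a Grothendieck topos, and call a chain \textit{locally liftable} if its image in $B_n$ lies in the image of $p_n$. A \textit{subdivision} of an inequality $u\le w$ in $P_nB$ is a finite sequence
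\[
u=u_0\le u_1\le\dots\le u_k=w,\qquad k\ge0,
\]
whose steps are locally liftable. \textit{Homotopy} is the equivalence relation on subdivisions generated by two moves: deleting a repetition, and deleting $u_j$ when the triangle $u_{j-1}\le u_j\le u_{j+1}$ is locally liftable. These notions are read in the internal logic of $\V$. For $\Set$ they have their literal meaning, and for presheaves they are evaluated at each representable stage.

\begin{theorem}\label{thm:topos}
Let $T$ be any cartesian monad on a Grothendieck topos. A functor $p\colon E\to B$ of $T$-categories is an effective descent morphism if and only if $p_1$ is an epimorphism, and every inequality in $P_2B$ and in $P_3B$ has a subdivision, unique up to homotopy.
\end{theorem}

\begin{proof}
The effective descent morphisms of a topos are its epimorphisms, so we may assume $p_1$ is an epimorphism. All identity steps are then locally liftable. Let $P=P_nB$, and let $\Pi$ be the internal category with the same objects whose arrows are the homotopy classes of subdivisions.

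Epimorphisms are regular and stable under pullback. So a partial action extends uniquely to the locally liftable steps, and it is associative on the locally liftable triangles. Thus the partial diagrams on $P$ are the diagrams on $\Pi$, and restriction is induced by the canonical functor $\Pi\to P$.

Both categories of diagrams are monadic over $\V/\operatorname{ob}P$, with monads
\[
N\mapsto N\times_{\operatorname{ob}P}\operatorname{arr}\Pi\qquad\text{and}\qquad N\mapsto N\times_{\operatorname{ob}P}\operatorname{arr}P.
\]
Restriction is an isomorphism if and only if the corresponding morphism of monads is, that is, if and only if $\operatorname{arr}\Pi\to\operatorname{arr}P$ is invertible. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Trees with three vertices}\label{sect:trees}

We say that $T$ has \textit{finite arities} if there is a cover $(U_j\to T1)$ such that the pullback of $T2\to T1$ to each $U_j$ is a finite coproduct of copies of $U_j$. In this section we make Theorem~\ref{thm:main} explicit for such monads, over any lextensive base.

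\subsection{Calculus of cuts:}
For a cut $u$ of $g$, we write $\down u\subseteq\Omega(g)$ for the object of cuts below $u$.

\begin{lemma}\label{lem:calculus}
Let $(g,h)$ be composable rows of a reflexive graph with a unital composition, and let $u,w$ be cuts of $g$.
\begin{enumerate}[label=(\alph*)]
\item We have $(g\cdot h)^*=h^*g^*$.
\item If $g$ is supported on $u$, then $g^*$ restricts to an isomorphism $\down\neg u\cong\down g^*(\neg u)$.
\item The row $g_u$ is supported on $u$. If $g$ is supported on $w$, then $g^u$ is supported on $g_u^*(w\wedge\neg u)$.
\item If $h$ is supported on some $v\le g^*u$, then cutting $g\cdot h$ at $\neg u$ gives $(g_{\neg u},\,g^{\neg u}\cdot h)$. If moreover $g$ is supported on $u$, then so is $g\cdot h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue entrywise, on a $2$-chain $(x,k)$ with labels $u,w\in2$.

(a) The homomorphism $k^*$ preserves $0$ and $1$.

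(b) Let $A$ be the object of labelled arrows $(u,x)$ such that $x$ is an identity when $u=0$. The morphism in question is obtained by applying $T$, and pulling back, from the morphism
\[
\{j\in2:j\le\neg u\}\longrightarrow\{v\in\Omega(s(x)):v\le\neg u\}
\]
of objects over $A$. Where $u=1$, both sides are $\{0\}$. Where $u=0$, the source $s(x)$ is in the image of $e$, so $\Omega(s(x))=2$ because $e$ is cartesian. Hence this morphism is invertible.

(c) If $u=1$, cutting $x$ gives $(x,\mathsf{id})$, whose row is supported on $0$. If $u=0$, it gives $(ic(x),e(x))$. Here the first arrow is an identity, and $e(x)$ is an identity row when $w=0$.

(d) If $u=0$, then $v=0$ and $k=\mathsf{id}$, and both pairs are $(x,\mathsf{id})$. If $u=1$, both pairs are $(ic(x),e(x\cdot k))$. For the last claim, $u=0$ forces $x$ and $k$ to be identities.
\end{proof}

\begin{lemma}\label{lem:steps}
Let $(f,g,h)$ be a $3$-chain of $B$.
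\begin{enumerate}[label=(\alph*)]
\item The functor $\eps$ sends a step $u\le w$ of $P(f,g)$ to a $2$-chain $(f\cdot g_u,l)$, where $l$ is supported on $g_u^*(w\wedge\neg u)$. For $u=0$ this chain is $(f,g_w)$.
\item A triangle $u\le v\le w$ of $P(f,g)$ is liftable if and only if the step $u\le w$ is.
\item If $g$ is supported on $u$ and $h$ is supported on $v\le g^*u$, then $\eps$ sends the triangle $(0,0)\le(u,0)\le(u,v)$ of $P(f,g,h)$ to $(f,g,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:recursion}, a triangle of a poset of cuts is a triangle of $TQ$. Applying $T\eps$ to it gives three composable rows $(r_0,r_1,r_2)$ of $B$, and its image under $\eps$ is $(f\cdot r_0,r_1,r_2)$. The same holds for steps, so we may compute entrywise in $Q$.

Consider $Q=\{0<1\}\times B_1$ at an arrow $x$, and put $y=ic(x)$. The steps $00$, $01$ and $11$ are sent to $(y,e(y))$, $(y,e(x))$ and $(x,\mathsf{id})$. This proves (a). The triangles $000$, $001$, $011$ and $111$ are sent to
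\[
(y,e(y),e(y)),\qquad(y,e(y),e(x)),\qquad(y,e(x),\mathsf{id}),\qquad(x,\mathsf{id},\mathsf{id}).
\]
So the image of $u\le v\le w$ is obtained from $(f\cdot g_u,l)$ by cutting $l$ at $g_u^*v$. A lift of $l$ has the same cuts as $l$, and $p$ commutes with cutting. Hence a lift of the step yields a lift of the triangle. Conversely, composing the two rows of a lifted triangle lifts the step. This proves (b).

For (c), consider an entry $(x,k)$. If $u=1$, the triangle is $\bot\le0\le v$, which by (a) is sent to $(y,e(x),k_v)=(y,e(x),k)$. If $u=0$, the triangle is constant at $\bot$, and $x$ and $k$ are identities, so its image is again $(y,e(x),k)$. Therefore $(r_0,r_1,r_2)=(\mathsf{id},g,h)$.
\end{proof}

\subsection{Forks and lines:}
A cut $a$ at stage $U$ is \textit{connected} if $(0,a)\colon U+U\to\down a$ is invertible. This property is stable under change of stage. With $a$ and $b$ denoting connected cuts, we define:
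\begin{itemize}[label=--]
\item a \textit{two-vertex chain} is a $2$-chain $(f,g)$ with $g$ supported on some $a$;
\item a \textit{fork} is a $2$-chain $(f,g)$ with $g$ supported on some $a\vee b$, where $a\wedge b=0$;
\item a \textit{line} is a $3$-chain $(f,g,h)$ with $g$ supported on some $a$, and $h$ supported on some $b\le g^*a$.
\end{itemize}
Forks and lines are the \textit{three-vertex chains}.

We also need a variant at a fixed stage. Asking that $a$ and $b$ be atoms of the Boolean algebras of cuts at that stage, instead of connected, defines \textit{atomic} two-vertex chains, forks and lines. The isomorphism of Lemma~\ref{lem:calculus}(b) preserves both connected cuts and atoms.

\begin{lemma}\label{lem:reduction}
Let $X$ be a reflexive graph with a unital composition which satisfies the cut law and is associative on all lines at a stage $U$. Let $(f,g,h)$ be a $3$-chain at stage $U$. Suppose that $h$ is supported on a join $b_1\vee\dots\vee b_r$ of disjoint connected cuts, and that $b_j\le g^*a_j$ for some connected cuts $a_j$. Then $(f\cdot g)\cdot h=f\cdot(g\cdot h)$. The same holds with atoms and atomic lines.
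\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $h$ is an identity row.

Let $r=1$, and let $(g',g'')$ be obtained by cutting $g$ at $\neg a_1$. By Lemma~\ref{lem:calculus}(a)--(c), $g''$ is supported on the connected cut $a'=(g')^*a_1$, and $b_1\le(g'')^*a'$. So $(f\cdot g',g'',h)$ is a line, and
\[
(f\cdot g)\cdot h=((f\cdot g')\cdot g'')\cdot h=(f\cdot g')\cdot(g''\cdot h)=f\cdot(g\cdot h).
\]
The outer equalities are instances of the cut law, the last one by Lemma~\ref{lem:calculus}(d).

Let $r\ge2$, and let $(h',h'')$ be obtained by cutting $h$ at $b_1$. Then $h'$ is supported on $b_1$. The row $h''$ is supported on the join of the disjoint connected cuts $(h')^*b_j\le(g\cdot h')^*a_j$, for $j\ge2$. Hence
\[
(f\cdot g)\cdot h=((f\cdot g)\cdot h')\cdot h''=(f\cdot(g\cdot h'))\cdot h''=f\cdot((g\cdot h')\cdot h'')=f\cdot(g\cdot h).
\]
Here we used, in order, the cut law, the case $r=1$, the induction hypothesis, and the cut law entrywise.
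\end{proof}

\begin{theorem}\label{thm:trees}
Let $T$ be a cartesian monad with finite arities on a lextensive category $\V$. A functor $p\colon E\to B$ of $T$-categories is an effective descent morphism if and only if
\begin{enumerate}[label=(\roman*)]
\item $p_1$ is an effective descent morphism,
\item $\sigma^*p$ is a descent morphism for every two-vertex chain $\sigma$ of $B$,
\item $\sigma^*p$ is an almost descent morphism for every three-vertex chain $\sigma$ of $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By extensivity, a morphism over $U$ between finite copowers of $U$ becomes constant on the summands of a finite decomposition of $U$. So, after passing to a cover of the stage $U$ of a chain $\sigma$, we may assume that the Boolean algebras $\Omega(g)$ and $\Omega(h)$, the homomorphism $g^*$, and any finitely many given cuts are constant. Then $P(\sigma)=\Lambda\times U$ for a finite poset $\Lambda$. Unless $U$ is initial, the constant connected cuts are the atoms of the corresponding finite Boolean algebras. A (partial) diagram on $P(\sigma)$ is a family $(N_u)_{u\in\Lambda}$ of objects over $U$, with (partially defined) transition morphisms.

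\smallskip
\textit{Step 1: (ii) and (iii) imply that $P_2B$ is presented by $p$.}
First take a $2$-chain $\sigma$ with $P(\sigma)=\Lambda\times U$, so that $\Lambda$ is a finite Boolean algebra. Let $N$ be a partial diagram on $P(\sigma)$.

If $w$ is obtained from $u$ by adding one atom, the step $u\le w$ is sent to a two-vertex chain, by Lemmas~\ref{lem:steps}(a) and~\ref{lem:calculus}(b). It becomes liftable after pullback along a descent morphism, so its partial action extends uniquely to a morphism $N_u\to N_w$ over $U$.

If $w$ is obtained from $u$ by adding two atoms, the step $u\le w$ is sent to a fork, and becomes liftable after pullback along a pullback-stable epimorphism. By Lemma~\ref{lem:steps}(b), so do the two triangles through the intermediate cuts. Hence the two composites $N_u\to N_w$ are equal.

A cube with commuting square faces commutes, so we have defined a diagram on $\Lambda\times U$. Suppose a step $u\le w$ is liftable at some stage over $U$. By Lemma~\ref{lem:steps}(b) and induction on the number of atoms added, its partial action is the composite of the partial actions along a maximal chain from $u$ to $w$. So the diagram extends $N$. A morphism of diagrams that commutes with the liftable steps commutes with the steps that add one atom, by (ii), and hence with all steps. Thus $P(\sigma)$ is presented by $p$.

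Now choose a cover of $B_2$ by such chains. A partial diagram on $P_2B$ extends over each member of the cover, and the extensions agree on overlaps by uniqueness. They glue, since covers are given by descent morphisms. The axioms of a diagram, and the equivariance of a morphism, can be checked on the cover.

\smallskip
\textit{Step 2: the conditions are sufficient.}
By Step 1 and Propositions~\ref{prop:partial} and~\ref{prop:star}, it remains to show that $\star$ is associative in every partial $T$-category. By (iii), a line becomes liftable after pullback along an epimorphism, so $\star$ is associative on lines. An arbitrary $3$-chain satisfies the hypotheses of Lemma~\ref{lem:reduction} on a cover of its stage, with $b_1,\dots,b_r$ the atoms of $\Omega(h)$. So $\star$ is associative.

\smallskip
\textit{Step 3: (i) and (ii) are necessary.}
Let $p$ be effective for descent. By Theorem~\ref{thm:main} and Remark~\ref{rem:base}, (i) holds and every $P(\sigma)$ is presented by $p$. Conditions (ii) and (iii) can be checked on covers, so we consider only chains with constant data as above. These are stable under change of stage. By \ref{D2}, it is enough to prove that $\sigma^*p$ is a regular epimorphism in (ii), and an epimorphism in (iii).

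Let $\sigma$ be a two-vertex chain with cut $a$, write $r=\sigma^*p\colon U'\to U$, and let $z\colon U'\to Z$ coequalize the kernel pair of $r$. Put $N_a=Z\times U$, and $N_u=U$ for $u\ne a$. The only non-identity step into $a$ is $0\le a$, which is sent to $\sigma$. Let it act by $z$ wherever it is liftable; all other actions are forced. This is a partial diagram, and its extensions to a diagram correspond to the factorizations of $z$ through $r$. So there is exactly one factorization, and $r$ is a regular epimorphism.

\smallskip
\textit{Step 4: (iii) is necessary.}
Let $\sigma$ be a three-vertex chain with cuts $a$ and $b$. Define elements of $\Lambda$ by
\[
(v,v',w)=(a,\;b,\;a\vee b)\ \text{ for a fork},\qquad(v,v',w)=\big((a,0),\;0,\;(a,b)\big)\ \text{ for a line},
\]
where $0$ is the least element. The elements below $w$ are $0$, $v$, $v'$ and $w$. By Lemma~\ref{lem:steps}, the triangle $0\le v\le w$ is liftable exactly where $\sigma$ is. The steps $v\le w$ and $v'\le w$ are sent to two-vertex chains. For a fork this was seen in Step 1. For a line $(f,g,h)$, the chains are $(f\cdot g,h)$ and $(f,g\cdot h)$, and Lemma~\ref{lem:calculus}(d) applies.

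Let $z,z'\colon U\to Z$ become equal after composing with $\sigma^*p$. Put $N_w=Z\times U$, and $N_u=U$ for $u\ne w$. Let $v\le w$ act by $z$, and let $0\le w$ and $v'\le w$ act by $z'$. Associativity can fail only on the triangle $0\le v\le w$, and it holds wherever that triangle is liftable. So we have a partial diagram, which extends to a diagram.

By (ii), the extension still acts on $v\le w$ by $z$ and on $v'\le w$ by $z'$. Comparing the triangles $0\le v\le w$ and $0\le v'\le w$ gives $z=z'$. Hence $\sigma^*p$ is an epimorphism.
\end{proof}

In a presheaf category, the number of components of an arity may be allowed to vary.

\begin{theorem}\label{thm:presheaf}
Let $T$ be a cartesian monad on a presheaf category, such that each element of $T1$ at a representable stage has finitely many cuts. Then $p$ is an effective descent morphism if and only if, at representable stages, all arrows and all atomic two-vertex and three-vertex chains of $B$ are liftable.
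\end{theorem}

\begin{proof}
The category $\Pi$ in the proof of Theorem~\ref{thm:topos} is computed pointwise, and a locally liftable chain at a representable stage is liftable. So $P_nB$ is presented by $p$ if and only if, for each $\sigma\in B_n$ at a representable stage, set-valued partial diagrams and set-valued diagrams on the finite poset $\Lambda$ of sections of $P(\sigma)$ coincide.

Steps 1, 3 and 4 above apply to these set-valued diagrams. One uses atoms in place of connected cuts, a point in place of $U$, and, in place of $\sigma^*p$, the subset of the point that records whether $\sigma$ lifts. Step 2 applies too: associativity can be checked at representable stages, where we use the atomic form of Lemma~\ref{lem:reduction}.
\end{proof}

The hypothesis holds for every finitary familial monad, that is, for every cartesian monad of the form $TX(C)=\sum_{r\in T1(C)}\V(A_r,X)$ with each $A_r$ finitely presentable. The cuts of $r$ are then the sets of connected components of $A_r$.

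\section{Examples}\label{sect:examples}

The examples below include the concrete monads considered in \cite[Section 8]{PL23b}.

\subsection{Connected arities:}

\begin{corollary}\label{cor:connected}
Let $T$ be a cartesian monad on a lextensive category, and suppose $T$ preserves binary coproducts. Then a functor of $T$-categories is an effective descent morphism if and only if it satisfies \eqref{eq:LC}.
\end{corollary}

\begin{proof}
We have $T2\cong T1+T1$, so $T$ has finite arities and the cut $1$ is always connected. Every $2$-chain is therefore a two-vertex chain, and every $3$-chain is a line. Forks occur only at the initial stage. Now apply Theorem~\ref{thm:trees}.
\end{proof}

This applies to internal categories in any lextensive category, and to categories graded by an internal monoid or by a small category. It also applies to the free category monad on $\Grph$ and to the free strict $\omega$-category monad on globular sets. Thus a functor of virtual double categories, or of globular multicategories, is effective for descent exactly when it is surjective on $3$-chains.

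\subsection{Multicategories:}
Let $\otimes$ be a monoidal structure on $\V$ that preserves pullbacks, and coproducts in each variable. The free $\otimes$-monoid monad is cartesian \cite[Section 7]{PL23b}. It has finite arities, because $T2\to T1$ is the coproduct of the projections $2^n\times1^{\otimes n}\to1^{\otimes n}$. A monad with a cartesian transformation to a monad with finite arities has finite arities too, so Theorem~\ref{thm:trees} covers all operadic monads.

Take the free $\times$-monoid monad. For a finite planar rooted tree $\tau$, let $B_\tau$ be the object of labellings of the edges of $\tau$ by objects of $B$, and of its vertices by arrows with matching sources and targets. Write $p_\tau\colon E_\tau\to B_\tau$ for the induced morphism.

\begin{corollary}\label{cor:multi}
A functor $p$ of multicategories internal to a lextensive category is effective for descent if and only if $p_\tau$ is an effective descent morphism for all trees with one vertex, a descent morphism for all trees with two vertices, and an almost descent morphism for all trees with three vertices.
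\end{corollary}

\begin{proof}
The morphism $p_1$ is the coproduct of the $p_\tau$ over the trees with one vertex. After its stage is decomposed as a coproduct, a two-vertex or three-vertex chain is a labelled tree with that many vertices, padded with identities. The chain lifts if and only if the labelled tree does: in one direction we forget the lifts of the identities, and in the other we pad with identities of $E$. Now apply Theorem~\ref{thm:trees}.
\end{proof}

\begin{proposition}\label{prop:counter}
There is an effective descent functor $p$ of ordinary multicategories such that $p_2$ is not surjective.
\end{proposition}

\begin{proof}
The free multicategory on a tree has the edges as objects and the subtrees as arrows, and composes them by grafting. Let $B$ be free on the tree with a ternary root vertex $f$ and a unary vertex $g_j$ on each of its three inputs. Let $E$ be the disjoint union of the free multicategories on the trees $\tau$ with at most three vertices, with one copy for each element of $B_\tau$. The induced functor $p\colon E\to B$ is effective for descent by Corollary~\ref{cor:multi}.

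A lift of $(f,(g_1,g_2,g_3))$ would consist of four non-identity arrows in one summand of $E$. Their composite would be a subtree with at least four vertices, which is impossible.
\end{proof}

\begin{remark}
Some finiteness hypothesis is needed in Section~\ref{sect:trees}. Let $T$ be the free monad on the endofunctor $X\mapsto X^{\mathbb N}$ of $\Set$. Repeat the construction above with a root of arity $\mathbb N$, using trees whose vertices carry shapes in $T1$. All arrows and all two-vertex and three-vertex chains lift. However, the row of a liftable $2$-chain has only finitely many non-identity entries. So the inequality $0\le1$ in $P(f,(g_j)_j)=2^{\mathbb N}$ has no subdivision, and $p$ is not effective for descent by Theorem~\ref{thm:topos}.
\end{remark}

\subsection{Clubs:}
Let $\V=\Cat$, and write $[k]$ for the category $0\to\dots\to k$. By Corollary~\ref{cor:connected}, the effective descent morphisms of $\Cat$ are the functors along which all elements at stage $[3]$ lift.

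For the free symmetric strict monoidal category monad, $T1$ is the coproduct of the symmetric groups $\Sigma_n$, and $T2$ is the coproduct of their action groupoids on $2^n$. The universal coverings of the $\Sigma_n$ form a cover that trivializes $T2\to T1$. So this monad has finite arities, and Theorem~\ref{thm:trees} applies.

The free finite coproduct completion monad $\Famf$ is cartesian \cite[5.16]{Web07}, but it does not have finite arities. A shape at stage $[k]$ is a sequence of maps $n_0\to\dots\to n_k$ of finite sets. Its cuts are the subsets of $n_k$, and $T2\to T1$ is a discrete fibration. The criterion can still be made explicit. The case of the free finite product completion follows by taking opposite categories.

\begin{proposition}
A functor $p$ in $\Cat(\Famf,\Cat)$ is an effective descent morphism if and only if the following are liftable: all arrows at stage $[3]$, all atomic two-vertex chains at stage $[2]$, and all atomic three-vertex chains at stage $[1]$.
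\end{proposition}

\begin{proof}
Assume the lifting conditions. Restriction along a surjection $[k]\to[l]$ is bijective on cuts and reflects liftability, so each condition also holds at the lower stages.

Let $N$ be a partial diagram on $P_2B$. At the stages $[0]$ and $[1]$, the cube argument of Theorem~\ref{thm:trees} extends the action uniquely, and shows that morphisms of partial diagrams preserve the extension. At a stage $[k]$ with $k\le2$, every step is a composite of liftable steps. Acting by these in turn gives an element of $N$ at stage $[k]$, whose restrictions to the stages $[0]$ and $[1]$ are the values of the extended action. So this action preserves identities, domains, codomains and composites, and is a functor. Hence $P_2B$ is presented by $p$.

Associativity of $\star$ is an equality of functors, so it can be checked at stage $[1]$, where the atomic form of Lemma~\ref{lem:reduction} proves it. Thus $p$ is effective for descent, by Propositions~\ref{prop:partial} and~\ref{prop:star}.

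Conversely, let $p$ be effective for descent. The condition on arrows is Lemma~\ref{lem:arrows}. For a chain $\sigma$ at stage $[k]$, the categories of objects and of steps of $P(\sigma)$ are discrete fibrations over $[k]$. Write $C$ for the category of objects.

Let $k=1$. The non-identity arrows of $C$ are the sections $u$ of $P(\sigma)$, and no two of them compose. Given a set-valued partial diagram $(S_u)$ on the poset of sections, replace each arrow $u$ by a set $S_u$ of parallel arrows. This gives a partial diagram on $P(\sigma)$, whose extensions correspond to those of $(S_u)$. As in Theorem~\ref{thm:presheaf}, all atomic two-vertex and three-vertex chains at stage $[1]$ are therefore liftable.

Let $k=2$, and suppose that an atomic two-vertex chain $\sigma$, with atom $a$, is not liftable. The arrows of $C$ over $0\to2$ correspond to the cuts $u$; call them $\alpha_u$. Form $N$ from $C$ by adding an arrow $\alpha'$ parallel to $\alpha_a$, and let $N\to C$ send it to $\alpha_a$. Let the step $0\le a$ take $\alpha_0$ to $\alpha'$, and let $a\le a$ fix both $\alpha_a$ and $\alpha'$. All other values are forced.

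This is an action on objects and arrows. It preserves composition except on the element $0\le a$ at stage $[2]$, which is not liftable. So it defines a partial diagram, and this extends to a diagram. The restriction of $\sigma$ to $0\to2$ is an atomic two-vertex chain at stage $[1]$, hence liftable, so the extension also takes $\alpha_0$ to $\alpha'$. By functoriality, $\alpha'$ is then a composite of arrows over $0\to1$ and $1\to2$, which is false.
\end{proof}

\section{Enriched multicategories}\label{sect:enriched}

In this section we assume that $\Set\to\V$ is fully faithful, and call the objects in its essential image \textit{discrete}. Let $\CatdTV$ be the full subcategory of $\CatTV$ on the $T$-categories with a discrete object of objects. It is closed under finite limits. For the free monoid monad, it is the category of $\V$-enriched multicategories. More generally, it is the category $(\overline T,\V)\text{-}\Cat$ of \cite{PL23b} when $T1$ is discrete and $T$ is fibrewise discrete in the sense of that paper \cite[Theorem 10.3]{PL23b}.

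\begin{theorem}\label{thm:enriched}
A morphism $p\colon E\to B$ of $\CatdTV$ is effective for descent in $\CatdTV$ if and only if $p_1$ is an effective descent morphism, and $\el(M)$ is presented by $p$ for every collage $Y\col M$ over $B$ that belongs to $\CatdTV$.
\end{theorem}

\begin{proof}
The constructions in Lemmas~\ref{lem:arrows} and~\ref{lem:necessary} stay within $\CatdTV$. In Proposition~\ref{prop:partial}, $p_0$ is now a surjection of sets, and a discrete $Y_0$ descends to a discrete $X_0$. So all of Section~\ref{sect:partial} holds for $\CatdTV$, with partial $T$-categories having discrete objects. This gives necessity.

For sufficiency, we replace $F_nX$ by a $T$-category $F'_nX$ whose objects are $n+1$ copies of $X_0$. Put $F'_0X=F_0X$. Let $F'_{n+1}X$ be the collage of the free $F'_nX$-module on $TX_0\leftarrow X_1\to X_0$, where the left leg lands in the copy of $X_0$ adjoined last. Write $\gamma_{n+1}$ for the new generators. By hypothesis, Lemma~\ref{lem:extension} applies at each stage, and gives a partial functor $F'_3X\to X$ with $\gamma_n(f)\mapsto f$. A chain $(f,g,h)$ is the image of $(\gamma_3(f),T\gamma_2(g),T\gamma_1(h))$. Define $f\star g$ as the image of $\gamma_2(f)\cdot T\gamma_1(g)$. The proof of Proposition~\ref{prop:star} now applies without further change.
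\end{proof}

Let $B$ be an enriched multicategory, and let $\tau$ be a tree whose edges are labelled by objects of $B$. Each vertex $x$ determines a hom-object $B(x)$. A \textit{box} is a morphism $\prod_xK_x\to B_\tau$ induced by a family of morphisms $K_x\to B(x)$.

\begin{theorem}\label{thm:boxes}
A functor $p$ of $\V$-enriched multicategories is an effective descent morphism if and only if
\begin{enumerate}[label=(\roman*)]
\item $p_1$ is an effective descent morphism,
\item for trees $\tau$ with two vertices, the pullback of $p_\tau$ along every box is a regular epimorphism,
\item for trees $\tau$ with three vertices, the pullback of $p_\tau$ along every box is an epimorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the classical description of a multicategory by single substitutions $f\circ_jg$, one for each tree with two vertices, subject to unit laws and to one equation for each tree with three vertices \cite{Lam69,Mar08}.

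Assume (i)--(iii), and let $X$ be a partial $T$-category with discrete objects. Each $X_\tau\to B_\tau$ is a box on every summand given by a labelling of the edges. By (ii), the partial substitutions extend uniquely, and the extensions lie over those of $B$. They satisfy the unit laws by (i), and the other equations by (iii). Repeated cutting expresses the composite of a liftable $2$-chain through liftable substitutions, so the resulting multicategory extends $X$. By (ii), partial functors between multicategories preserve all substitutions. So $R$ is full and surjective on objects, and $p$ is effective for descent.

Conversely, let $p$ be effective for descent. Then (i) holds by Theorem~\ref{thm:enriched}. A box on $\tau$ defines a multicategory over $B$. Its objects are the edges of $\tau$, it has a summand of arrows $K_S=\prod_{x\in S}K_x$ for each subtree $S$, and it composes by grafting. This is a collage $Y\col M$, where $M$ is the coproduct of the $K_S$ such that $S$ contains the root vertex. The steps of $\el(M)$ form one summand $K_{S'}$ for each inclusion $S\subseteq S'$ of such subtrees, and $\el(M)$ is presented by $p$.

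Put $N_\tau=Z\times K_\tau$, and $N_S=K_S$ for the other subtrees. An action of a proper inclusion $S\subset\tau$ is then a morphism $K_\tau\to Z$. If $\tau$ has two vertices, the only such step is liftable exactly where the labelled tree lifts, and Step 3 of Theorem~\ref{thm:trees} gives (ii).

If $\tau$ has three vertices, the subtrees containing the root vertex form the poset $\{0,v,v',w\}$ of Step 4. The triangle $0\le v\le w$ is liftable exactly where the labelled tree lifts. The steps $v\le w$ and $v'\le w$ are boxes on trees with two vertices, so by (ii) they lift along epimorphisms. Step 4 then gives (iii).
\end{proof}

Taking $\V=\Set$ in Proposition~\ref{prop:counter} shows that these conditions are strictly weaker than those of \cite[Theorem 10.5]{PL23b}.

\section{Epilogue}\label{sect:epilogue}

We close with three problems which our arguments do not settle.

\subsection{Monads which are not cartesian}
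The description \eqref{eq:collage} of a collage uses that $e$ is cartesian, and Proposition~\ref{prop:partial} uses that $T$ preserves pullbacks. Both properties fail for the ultrafilter monad, so Theorem~\ref{thm:main} does not contain the theorem of Reiterman and Tholen. That monad does preserve binary coproducts, and their criterion concerns whole chains, as in Corollary~\ref{cor:connected}. This suggests looking for a common generalization among Burroni's $T$-categories \cite{Bur71}.

\subsection{Infinite arities over a general base}
When $\V$ is not a topos and $T$ does not have finite arities, Theorem~\ref{thm:main} expresses effective descent as an extension property for diagrams on two explicit internal posets. We do not know whether this property can always be restated in terms of subdivisions.

\subsection{Higher dimensions}
The recursion \eqref{eq:recursion} defines posets of cuts for chains of any length, that is, for the whole nerve of a $T$-category \cite{FL25}. For homotopy coherent $T$-categories, one may ask whether effective descent holds exactly when the liftable simplices of each of these posets form a subcomplex whose inclusion is a categorical equivalence.

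\end{document}
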